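\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short count of the integers\\ whose divisors avoid a residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banks, Friedlander and Luca counted asymptotically the integers $n\le x$
having no divisor $d>1$ in a given class modulo a prime. We give a short
proof of their formulae from the prime number theorem for progressions,
and we correct the constant in the main one.
\end{abstract}

\section{Introduction}

Fix a prime $q$ and an integer $a$ with $0\le a<q$. Let $\cN$ be the set
of positive integers having no divisor $d>1$ with $d\equiv a\pmod q$, and
let $\cN(x;q,a)$ be the number of its elements up to $x$. For $a=0$ the
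set $\cN$ consists of the integers prime to $q$, and for $q=2$, $a=1$ it
consists of the powers of two. From now on, therefore, $q$ is odd and $a$
belongs to $G=(\Z/q\Z)^*$. The two theorems below are those of Banks,
Friedlander and Luca~\cite{BFL}.

\begin{theorem}\label{thm:one}
If $q$ is an odd prime, then as $x\to\infty$,
\[
\cN(x;q,1)\sim\frac{q\,\varphi(q-1)}{(q-1)^{q-1}(q-3)!}\,
\frac{x(\log\log x)^{q-3}}{\log x}.
\]
\end{theorem}

The main theorem concerns $1<a<q$ and needs some notation. Let $P$ be the
least divisor of $q-1$ that does not divide $(q-1)/\ord_q(a)$. It is a
prime power, namely
\[
P=\min_{p\,\mid\,\ord_q(a)}p^{\,v_p(q-1)-v_p(\ord_q(a))+1},
\]
where $v_p$ is the $p$-adic valuation. Write $P=\ell^r$ with $\ell$
prime, and let $H$ be the subgroup of index $P$ in $G$. For
$B\subseteq G$ put
\[
V(B)=\lim_{y\to\infty}(\log y)^{-|B|/(q-1)}
\prod_{p\le y,\ p\in B}\Bigl(1-\frac1p\Bigr)^{-1};
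\]
Lemma~\ref{lem:series} shows that this limit exists and is positive.
Lastly, put $T(2)=1$,
\[
T(P)=\frac{\ell^{r-1}}2\sum_{j=1}^{\ell-1}\binom{P-2}{j\ell^{r-1}-1}
\qquad(P>2),
\]
and
\begin{equation}\label{eq:W}
W=\frac q{q-1}\cdot
\frac{e^{-\gamma/P}\,T(P)}{\Gamma(1/P)\,P^{P-2}\,(P-2)!},
\end{equation}
where $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:main}
If $q$ is an odd prime and $1<a<q$, then as $x\to\infty$,
\[
\cN(x;q,a)\sim V(H)\,W\,\frac{x(\log\log x)^{P-2}}{(\log x)^{1-1/P}}.
\]
\end{theorem}

Here $P$, $H$ and $V(H)$ are exactly as in~\cite{BFL}. In place of $W$,
the arXiv version of that paper has $(1-1/q)^{1/P}W$, with a further
factor $2$ when $4\mid P$. Both factors come from slips in evaluating the
constant. In Section~\ref{sec:remarks} we locate them and check the
corrections independently.

Our proof rests on one formula. If $p\ne q$ is prime, the divisors of
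$mp$ are the numbers $d$ and $dp$ with $d\mid m$. So, for given $m$,
whether $mp\in\cN$ depends only on the class of $p$. Define
\[
w(m)=\frac1{q-1}\,\bigl|\{c\in G:\ mp\in\cN
\text{ for the primes }p\equiv c \ (\mathrm{mod}\ q)\}\bigr|.
\]
Then $0\le w(m)\le1$, and $w(m)=0$ if $m\notin\cN$. We shall see in a few
lines that
\begin{equation}\label{eq:key}
\cN(x;q,a)=\frac x{\log x}\biggl(\sum_{m\le x}\frac{w(m)}m+O(1)\biggr).
\end{equation}
To evaluate the sum it is enough to know the leading term of
$\sum w(m)m^{-s}$ as the \emph{real} variable $s$ decreases to $1$. Up to
negligible terms that series factors, and both theorems can be read off
from it.

For comparison, the analytic part of~\cite{BFL} uses a version of
Landau's theorem on products of $k$ primes, the theorems of Wirsing and
of Williams, a bound for smooth numbers, and two lemmas on convolutions
of counting functions. Its combinatorial part uses the theorems of
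Cauchy--Davenport and Chowla in two inductions on $r$. None of these is
needed here. The only results about primes that we quote are the prime
number theorem for progressions and Mertens' formula
(see~\cite[Chapters 2 and 11]{MV}):
\begin{gather}
\sum_{\substack{p\le y\\ p\equiv c\ (\mathrm{mod}\ q)}}\log p
=\frac y{q-1}+O\Bigl(\frac y{(\log 2y)^2}\Bigr)
\qquad(c\in G,\ y\ge1),\label{eq:pnt}\\
\prod_{p\le y}\Bigl(1-\frac1p\Bigr)\sim\frac{e^{-\gamma}}{\log y}
\qquad(y\to\infty).\label{eq:mertens}
\end{gather}
We also avoid the other usual route to such counts, through analytic
continuation and Delange's Tauberian theorem~\cite{De}.

\medskip

Several ingredients come from earlier work. The passage to $G/H$ by way
of the classes containing many prime factors is taken from~\cite{BFL}, as
is the description of the extremal sequences in Lemma~\ref{lem:comb}. Our
proof of that lemma adapts the standard observation that each term of a
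zero-sum-free sequence creates a new subsequence sum; see, for instance,
Lev~\cite[Section~2]{Lev}. Weighting by $\log n$, as Chebyshev did, and
then applying a real Tauberian theorem is Wirsing's method for
multiplicative functions~\cite{Wi}. The role of $w$ is to make that
method apply directly to $\cN$, whose indicator function is in general
not multiplicative. The Tauberian argument, which we include, is
Karamata's~\cite{Ka}.

After~\cite{BFL}, Narkiewicz and Radziejewski~\cite{NR} obtained an
asymptotic formula for general moduli, and Radziejewski~\cite{Ra} studied
oscillations of the counting function. We have not seen the full texts of
these two papers or the journal version of~\cite{BFL}. Our detailed
comparisons thus refer to the arXiv version, and we claim no priority for
the corrections.

\medskip

The letter $p$ always denotes a prime, and $p\in B$ means that the class
of $p$ modulo $q$ lies in $B$. Prime factors are counted with
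multiplicity, and $\Omega(n)$ is their number. Implied constants may
depend on $q$. In Dirichlet series we write
\[
s=1+\sigma,\qquad L=\log(1/\sigma),
\]
and estimates refer to real $\sigma\to0^+$.

\section{Preliminary results}

\subsection{Combinatorial results}

Let $C=\Z/P\Z$, where for the moment $P\ge2$ is any integer, and let
$\alpha\in C$. A finite ordered sequence of nonzero elements of $C$ is
called \emph{$\alpha$-free} if no nonempty subsequence has sum $\alpha$.

\begin{lemma}\label{lem:comb}
Suppose that $\alpha$ lies in every nonzero subgroup of $C$. Then every
$\alpha$-free sequence has length at most $k=|C\setminus\{0,\alpha\}|$.
Moreover:
\begin{itemize}
\item[(i)] if $\alpha=0$, those of length $k=P-1$ are the sequences
$(b,\dots,b)$ with $b$ a generator of $C$;
\item[(ii)] if $\alpha\ne0$ and $P=\ell^r$ is a prime power, there are
exactly $T(P)$ of length $k=P-2$.
\end{itemize}
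\end{lemma}

\begin{proof}
Let $(g_1,g_2,\dots)$ be $\alpha$-free, and let $S_i$ be the set of
subsequence sums of $(g_1,\dots,g_i)$, including the empty sum. Thus
$S_0=\{0\}$ and $S_i=S_{i-1}\cup(S_{i-1}+g_i)$. If $S_i=S_{i-1}$, then
$S_{i-1}$ contains every multiple of $g_i$, in particular $\alpha-g_i$.
This makes $\alpha$ the sum of a nonempty subsequence, which is excluded.
So the sets $S_i$ increase strictly. Their nonzero elements lie in
$C\setminus\{0,\alpha\}$, so the length is at most $k$.

Suppose that the length is $k$. If $k=0$ there is just the empty
sequence, in agreement with $T(2)=1$, so let $k\ge1$. However the terms
are ordered, we must have $|S_i|=i+1$ for all $i$. Hence
$\{0,g_1,g_j,g_1+g_j\}$ has three elements for each $j>1$, which forces
$g_j=\pm g_1$. The subgroup generated by $g_1$ then contains
$S_k\cup\{\alpha\}=C$. Thus all the terms are $\pm b$ for a generator
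$b$.

If $\alpha=0$, no two terms have sum zero, so all are equal. Conversely,
$P-1$ copies of a generator form a $0$-free sequence. This proves (i).

In case (ii) we have $P>2$, so $b\ne-b$. Fix a generator $b$ and write
$\alpha=tb$ with $0<t<P$. A sequence with $i$ terms $b$ and $k-i$ terms
$-b$ has the subsequence sums $jb$, $i-k\le j\le i$. These are all the
elements of $C$ except $(i+1)b$. So the sequence is $\alpha$-free exactly
when $i=t-1$, which gives $\binom{P-2}{t-1}$ sequences. By hypothesis
$\alpha$ has order $\ell$. Hence, as $b$ runs over the generators, $t$
takes each value $j\ell^{r-1}$, $1\le j<\ell$, exactly $\ell^{r-1}$
times. Every sequence arises twice, from $b$ and from $-b$, and the total
is $T(P)$.
\end{proof}

\subsection{Algebraic results}

In this subsection $1<a<q$, and $P$, $H$ are as in
Theorem~\ref{thm:main}. The subgroup of index $d$ in the cyclic group $G$
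contains $a$ exactly when $d$ divides $(q-1)/\ord_q(a)$. Hence $H$ is the
unique subgroup of greatest order that omits $a$. It follows that the
coset $\alpha=aH$ is nontrivial and lies in every nontrivial subgroup of
$G/H\cong\Z/P\Z$. So Lemma~\ref{lem:comb}(ii) applies to it.

Every positive integer factors uniquely as
\begin{equation}\label{eq:factor}
m=q^\nu hu,
\end{equation}
where the prime factors of $h$ lie in $H$ and those of $u$ lie in
$G\setminus H$. Call such a $u$ \emph{free} if it has no divisor in $aH$,
that is, if the cosets of its prime factors form an $\alpha$-free
sequence. Then $\Omega(u)\le P-2$, and we call $u$ \emph{extremal} if it
is free and $\Omega(u)=P-2$. Let $B(m)$ be the set of classes in $G$ that
contain at least $q$ prime factors of $m$.

\begin{lemma}\label{lem:weight}
Suppose that $|B(m)|\ge|H|$ and $\Omega(u)\ge P-2$. Then $w(m)=1/P$ if
$u$ is extremal, and $w(m)=0$ otherwise.
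\end{lemma}

\begin{proof}
If $m\notin\cN$, then $w(m)=0$. Also $u$ has a divisor in $aH$, so it is
not extremal.

Now let $m\in\cN$. Every element of the subgroup generated by $B(m)$ has
the form $\prod_{c\in B(m)}c^{e_c}$ with $0\le e_c<q$, and so is the
class of a divisor of $m$. This subgroup therefore omits $a$. Since
$|B(m)|\ge|H|$, it equals $H$, and the divisors of $h$ represent all of
$H$. Consequently a multiple of $h$ lies in $\cN$ if and only if its last
factor in~\eqref{eq:factor} is free. Applied to $m$, this shows that $u$
is free, hence extremal. Applied to $mp$ with $p\ne q$, it shows that
$mp\in\cN$ exactly when $p\in H$, because otherwise $up$ has too many
prime factors to be free. Thus $w(m)=|H|/(q-1)=1/P$.
\end{proof}

\subsection{Analytic results}

Here $a$ is any element of $G$.

\begin{lemma}\label{lem:key}
Formula~\eqref{eq:key} holds for $x\ge2$.
\end{lemma}

\begin{proof}
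Sum the identity $\log n=\sum_{p^j\mid n}\log p$ over $n\in\cN$,
$n\le x$. On the left we may replace $\log n$ by $\log x$ at a cost of at
most $\sum_{n\le x}\log(x/n)\le x$. On the right, the terms with $j\ge2$
or $p=q$ contribute $O(x)$, since the sum of $(\log p)/p^j$ over these
prime powers converges. Writing $n=mp$ in the other terms and
using~\eqref{eq:pnt}, we get
\begin{align*}
\cN(x;q,a)\log x
&=\sum_{m\le x}\ \sum_{\substack{p\le x/m,\ p\ne q\\ mp\in\cN}}\log p+O(x)\\
&=x\sum_{m\le x}\frac{w(m)}m
+O\biggl(x+x\sum_{m\le x}\frac1{m(\log(2x/m))^2}\biggr).
\end{align*}
The last sum is bounded, because for each $j\ge1$ the range
$2^{j-1}\le x/m<2^j$ contributes $O(j^{-2})$.
\end{proof}

Put $F(\sigma)=\sum_{m\ge1}w(m)m^{-1-\sigma}$ for $\sigma>0$.

\begin{lemma}\label{lem:tauber}
Suppose that $F(\sigma)\sim A\sigma^{-\tau}L^k$, where $A>0$ and
$\tau,k\ge0$ are not both zero. Then
\[
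\cN(x;q,a)\sim\frac A{\Gamma(1+\tau)}\,
\frac{x(\log\log x)^k}{(\log x)^{1-\tau}}.
\]
\end{lemma}

\begin{proof}
We follow Karamata. Let $\mu_\sigma$ be the probability measure on
$[0,1]$ with mass $w(m)m^{-1-\sigma}/F(\sigma)$ at $m^{-\sigma}$ for each
$m$. Its $j$th moment is $F((j+1)\sigma)/F(\sigma)$, which tends to
$(j+1)^{-\tau}$. This is the $j$th moment of the measure $\mu$ with
density $(\log(1/t))^{\tau-1}/\Gamma(\tau)$; if $\tau=0$, take for $\mu$
the unit mass at $1$. By the Weierstrass approximation theorem,
$\int f\,d\mu_\sigma\to\int f\,d\mu$ for continuous $f$. Since $\mu$ has
no mass at $1/e$, squeezing between continuous functions gives the same
for the function $f$ equal to $1/t$ on $[1/e,1]$ and to $0$ elsewhere.
With $\sigma=1/\log x$, this says that
\[
\frac1{F(1/\log x)}\sum_{m\le x}\frac{w(m)}m
\longrightarrow\frac1{\Gamma(1+\tau)}.
\]
As $F(1/\log x)\to\infty$, the result follows from Lemma~\ref{lem:key}.
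\end{proof}

The last lemma evaluates the series from which $F$ is built.

\begin{lemma}\label{lem:series}
{\rm(i)} If $B\subseteq G$ and $\tau=|B|/(q-1)$, then the limit $V(B)$
exists, $0<V(B)<\infty$, and
\[
E_B(s):=\prod_{p\in B}(1-p^{-s})^{-1}\sim
e^{-\gamma\tau}V(B)\,\sigma^{-\tau}.
\]

\noindent{\rm(ii)} Let $K$ be a subgroup of index $d$ in $G$. Fix
$k\ge0$ and a set of $T\ge1$ sequences of length $k$ in $G/K$, closed
under reordering. Let $U$ consist of the products $p_1\cdots p_k$ for
which $(p_1K,\dots,p_kK)$ is in this set. Then
\[
\sum_{u\in U}u^{-s}\sim\frac T{k!}\Bigl(\frac Ld\Bigr)^k.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:pnt} and partial summation,
$\sum_p(1_B(p)-\tau)p^{-s}$ converges uniformly for $1\le s\le2$. The
same is then true of
\[
\sum_p(1_B(p)-\tau)\log\frac1{1-p^{-s}},
\]
whose terms differ from the previous ones by $O(p^{-2})$. For $s>1$ this
sum is $\log(E_B(s)\zeta(s)^{-\tau})$. Letting $s\to1$ gives
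\[
E_B(s)\zeta(s)^{-\tau}\longrightarrow\lim_{y\to\infty}\
\prod_{p\le y,\ p\in B}\Bigl(1-\frac1p\Bigr)^{-1}
\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{\tau},
\]
and the limit is finite and positive. Now (i) follows
from~\eqref{eq:mertens} and $\zeta(s)\sim1/\sigma$.

Taking logarithms in (i) gives $\sum_{p\in B}p^{-s}=\tau L+O(1)$. So the
sum of $(p_1\cdots p_k)^{-s}$ over the ordered tuples in (ii) is
asymptotic to $T(L/d)^k$. Each $u\in U$ arises from at most $k!$ tuples,
and from exactly $k!$ if it is squarefree. The other $u$, which exist
only if $k\ge2$, contribute
$\ll(\sum_pp^{-2})(\sum_pp^{-s})^{k-2}\ll L^{k-2}$.
\end{proof}

We shall also use the crude bound, for fixed $j\ge0$,
\begin{equation}\label{eq:few}
\sum_{\Omega(u)\le j}u^{-s}\le\Bigl(1+\sum_pp^{-s}\Bigr)^j\ll L^j.
\end{equation}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:one}}

Let $a=1$, and write $m=q^\nu u$ with $q\nmid u$. We apply
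Lemma~\ref{lem:comb}(i) to $G\cong\Z/(q-1)\Z$. It shows that $m\in\cN$
implies $\Omega(u)\le q-2$, and that when $\Omega(u)=q-2$ we have
$m\in\cN$ exactly if all prime factors of $u$ are congruent to the same
primitive root.

Suppose that $q\ge5$, and apply this to $mp$. If $\Omega(u)>q-3$, then
$w(m)=0$. If $\Omega(u)=q-3$, then $w(m)=1/(q-1)$ when all prime factors
of $u$ are congruent to the same primitive root, and $w(m)=0$ otherwise.
Lemma~\ref{lem:series}(ii), with $K=\{1\}$ and $T=\varphi(q-1)$,
and~\eqref{eq:few} now give
\[
F(\sigma)=\frac{1+o(1)}{1-q^{-s}}\cdot\frac1{q-1}\cdot
\frac{\varphi(q-1)}{(q-3)!}\Bigl(\frac L{q-1}\Bigr)^{q-3}+O(L^{q-4}).
\]
The theorem follows from Lemma~\ref{lem:tauber} with $\tau=0$ and
$k=q-3$.

If $q=3$, then $\cN$ consists of the numbers $3^\nu$ and $3^\nu p$ with
$p\equiv2\pmod3$. There are $O(x/(\log x)^2)$ of them up to $x$ with
$3^\nu>(\log x)^2$. Counting the rest by the prime number theorem for
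progressions, we get
\[
\cN(x;3,1)\sim\frac x{2\log x}\sum_{\nu\ge0}3^{-\nu}=\frac{3x}{4\log x},
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Factor $m$ as in~\eqref{eq:factor}. We first bound $\sum m^{-s}$ over the
integers not covered by Lemma~\ref{lem:weight}. Those with
$\Omega(u)<P-2$, if there are any, contribute
\[
\ll E_H(s)L^{P-3}\ll\sigma^{-1/P}L^{P-3},
\]
by~\eqref{eq:few} and Lemma~\ref{lem:series}(i). Next, any $m$ has at
most $q^2$ prime factors in $G\setminus B(m)$. So the integers with
$|B(m)|<|H|$ contribute
\[
\ll\sum_{B\subseteq G,\ |B|<|H|}E_B(s)L^{q^2}
\ll\sigma^{-1/P+1/(q-1)}L^{q^2}.
\]
Both bounds are $o(\sigma^{-1/P}L^{P-2})$. Since $0\le w\le1$,
Lemma~\ref{lem:weight} yields
\[
F(\sigma)=\frac1P\cdot\frac{E_H(s)}{1-q^{-s}}
\sum_{u\text{ extremal}}u^{-s}+o(\sigma^{-1/P}L^{P-2}).
\]
By Lemma~\ref{lem:comb}(ii), the extremal $u$ correspond to $T(P)$
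sequences in $G/H$. Hence Lemma~\ref{lem:series} gives
\[
F(\sigma)\sim\frac1P\cdot\frac q{q-1}\cdot
e^{-\gamma/P}V(H)\,\sigma^{-1/P}\cdot
\frac{T(P)}{(P-2)!}\Bigl(\frac LP\Bigr)^{P-2}.
\]
Apply Lemma~\ref{lem:tauber} with $\tau=1/P$ and $k=P-2$. Since
$P\,\Gamma(1+1/P)=\Gamma(1/P)$, the resulting constant is $V(H)W$.\qed

\section{Concluding remarks}\label{sec:remarks}

It remains to account for the two differences between~\eqref{eq:W} and
the constant in the arXiv version of~\cite{BFL}. Neither affects the
corollaries drawn there.

\smallskip
\noindent(1)\quad The factor $(1-1/q)^{1/P}$: In the proof of Lemma~13
of~\cite{BFL}, the sum of $\chi(p)$ over the nonprincipal characters
trivial on $H$ is given the value $-1$ for every $p\notin H$. At $p=q$
its value is $0$, and this removes the factor. As a check, take $q=3$ and
$a=2$. Then $\cN$ consists of the integers with no prime factor
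$p\equiv2\pmod3$. Its indicator function is multiplicative, and Wirsing's
theorem~\cite{Wi} gives directly
\[
\cN(x;3,2)\sim\frac{e^{-\gamma/2}}{\Gamma(1/2)}\,\frac x{\log x}
\prod_{\substack{p\le x\\ p\not\equiv2\ (\mathrm{mod}\ 3)}}
\Bigl(1-\frac1p\Bigr)^{-1}
\sim\frac32\cdot\frac{e^{-\gamma/2}V(\{1\})}{\sqrt\pi}\,
\frac x{\sqrt{\log x}}.
\]
This agrees with~\eqref{eq:W}, whereas the earlier formula has
$\sqrt{3/2}$ in place of $3/2$.

\smallskip
\noindent(2)\quad The factor $2$: Where we have $T(P)$, the formula
in~\cite{BFL} has
\[
\ell^{r-1}\sum_{1\le j\le\ell/2}\binom{P-2}{j\ell^{r-1}-1}.
\]
This equals $T(P)$ when $P=2$, and also when $\ell$ is odd, by the
symmetry $j\mapsto\ell-j$. When $P=2^r\ge4$ it equals $2T(P)$. Indeed,
Lemma~5 of~\cite{BFL} lists $2^{r-2}$ multisets in this case, while the
final summation there counts $2^{r-1}$. As a check, the only $2$-free
sequences of length two in $\Z/4\Z$ are $(1,3)$ and $(3,1)$, so the count
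is $T(4)=2$ and not $4$.

\end{document}
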